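\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand\pref[1]{\eqref{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\newcommand\sO{\mathcal{O}}
\newcommand\sL{\mathcal{L}}
\newcommand\stX{\mathscr{X}}
\newcommand\stY{\mathscr{Y}}
\newcommand\stZ{\mathscr{Z}}
\newcommand\stG{\mathscr{G}}
\newcommand\HilbSt{\mathscr{H}}
\newcommand\fm{\mathfrak{m}}
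\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fa{\mathfrak{a}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\GG{\mathbb{G}}
\newcommand\Witt{\mathbb{W}}
\newcommand\red{\mathrm{red}}
\newcommand\lci{\mathrm{lci}}
\newcommand\pr{\mathrm{pr}}
\newcommand\BB{\mathrm{B}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}

\begin{document}

\title[Purity for stacks with solvable stabilizers]
{Purity for Hilbert stacks and for stacks with solvable stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that morphisms from regular schemes to a locally noetherian
  algebraic stack with affine diagonal and \emph{solvable} stabilizers extend
  across closed subsets of codimension at least $2c+3$, where $c$ bounds the
  codimensions of the points of the stack. This holds in every characteristic,
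  including mixed characteristic. The proof rests on a criterion valid for
  \emph{all} stacks with affine diagonal: extension across a point can be
  tested on a single three-dimensional germ. We apply the theorem to Weil
  restrictions, to the Hilbert stack of points and to families of reduced
  curves.
\end{abstract}

\maketitle

\section*{Introduction}

This paper proves a purity theorem for morphisms to algebraic stacks. Let
$\stX$ be a locally noetherian algebraic stack with affine diagonal. Suppose
that the reduced identity component of every geometric stabilizer is solvable
and that the closure of every point has codimension at most~$c$. Then, for
every regular scheme $S$ and every closed subset $Z\subset S$ of codimension at
least $2c+3$, the restriction functor
$$\stX(S)\longrightarrow\stX(S\setminus Z)$$
is an equivalence, cf.\ Theorem~\pref{T:purity}. The stack need not be
separated, smooth, of finite type or a global quotient, and $S$ may have mixed
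characteristic.

The main step needs no hypothesis on $\stX$ beyond an affine diagonal. Let $R$
be a regular local ring and let $\varphi$ be a morphism from its punctured
spectrum to $\stX$. We show that $\varphi$ extends to $\Spec R$ as soon as it
extends over \emph{one} finite $R$-algebra which has dimension at least three
and contains a field, cf.\ Theorem~\pref{T:criterion}. This algebra may be
arbitrarily singular and arbitrarily ramified over its image.

Our starting point is the Hilbert stack of points. D.\ Rydh~\cite{rydh} showed
that it is algebraic for every algebraic stack, as are Weil restrictions along
finite flat morphisms. The resulting stacks are typically not separated, and
their stabilizers jump in dimension. Algebraicity therefore says little about
whether a family, given away from a small set, can be completed.
Section~\ref{S:Hilbert} answers this in large codimension. We obtain purity for
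the complete intersection locus of the Hilbert stack, away from small primes,
cf.\ Theorem~\pref{T:Hilbert}. In all characteristics we obtain purity over
singular bases that are finite and flat of bounded rank over a regular scheme,
and purity for families of reduced curves with arbitrary singularities, cf.\
Theorems~\pref{T:Weil} and~\pref{T:curves}.

The classical purity theorems concern particular targets. The theorem of
Zariski and Nagata treats $\BB G$ for a finite group
$G$~\cite[Exp.~X]{sga2}. L.\ Moret-Bailly treats finite flat group schemes and
the stack of smooth curves~\cite{moret-bailly}, and K.\ \v{C}esnavi\v{c}ius and
P.\ Scholze treat higher flat cohomology~\cite{cesnavicius-scholze}. In those
cases the codimension required is smaller than ours. Closest to us in
generality is D.\ Litt~\cite{litt}, who proves extension and Lefschetz theorems
for maps to varieties and Deligne--Mumford stacks of small dimension.
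Theorem~\pref{T:criterion} generalizes the criterion of G.\
Horrocks~\cite{horrocks}, in which the target is $\BB\GL_r$ and the germ is
regular. Versions of that criterion for subvarieties with positivity properties
are due to M.\ Halic~\cite{halic}. The statements on finite covers have their
origin in the work of Barth and Van de Ven on subvarieties of small
degree~\cite{barth-vandeven} and of R.\ Lazarsfeld on coverings of projective
space~\cite{lazarsfeld}.

The proof of the purity theorem runs as follows. We restrict $\varphi$ to the
preimage of a most special point of its image. This is a closed subscheme of
codimension at most $c$, on which $\varphi$ is essentially a torsor under a
solvable group. In Section~\ref{S:small-codim} we trivialize the torsor over a
non-noetherian ring of depth at least three. The toric part is the difficult
one. For it we prove a local theorem of Barth type in all characteristics, with
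no assumption on depth or singularities;
compare~\cite{hartshorne-ogus} in characteristic zero. In
Section~\ref{S:criterion} we use Taylor expansion to pass from such a ring back
to~$R$.

Several of the tools are borrowed. The use of absolute integral closures in
local Lefschetz problems is due to B.\ Bhatt and A.\ J.\ de
Jong~\cite{bhatt-dejong}. Intersecting a product with the diagonal is the
method of Fulton and Hansen~\cite{fulton-hansen}, and the Koszul argument in
Proposition~\pref{P:Pic-p} is modeled on M.\ Auslander's proof of the rigidity
of Tor~\cite{auslander}. The passage to characteristic zero is a simple case of
the method of Aschenbrenner and Schoutens~\cite{aschenbrenner-schoutens}.

Without solvability there is no bound depending only on $c$, cf.\
Example~\pref{E:sharp}. Whether there is a bound depending on $\stX$ is, for
$\stX=\BB\GL_r$, the problem of Horrocks and Hartshorne on vector bundles of
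small rank~\cite{hartshorne}. We do not solve that problem, and we do not know
whether $2c+3$ is optimal. The facts that we use about points of stacks are
collected in Appendix~\ref{A:points}.


\section{Punctured spectra and test algebras}

Diagonals are taken over $\ZZ$ and regular schemes are locally noetherian. Let
$(R,\fm)$ be a noetherian local ring. For an $R$-algebra $B$ we put
$$U_B=\Spec B\setminus V(\fm B),$$
so that $U_R$ is the punctured spectrum. A morphism $\varphi\colon U_R\to\stX$
induces $\varphi_B\colon U_B\to\stX$. We say that $\varphi_B$ \emph{extends} if
it is isomorphic to the restriction of a morphism $\Spec B\to\stX$.

\begin{lemma}\label{L:Hartogs}
Let $\stX$ be an algebraic stack with affine diagonal and let
$j\colon U\to S$ be an open immersion of schemes with $\sO_S=j_*\sO_U$. Then
$\stX(S)\to\stX(U)$ is fully faithful.
\end{lemma}
\begin{proof}
The isomorphisms between two objects of $\stX(S)$ are represented by the
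spectrum of a quasi-coherent $\sO_S$-algebra $\mathcal{A}$. Its sections over
$U$ are the algebra homomorphisms $\mathcal{A}\to j_*\sO_U=\sO_S$.
\end{proof}

\begin{lemma}\label{L:descent}
Let $R$ be a noetherian local ring of depth at least two and let $R\to R'$ be
faithfully flat. Let $\stX$ be an algebraic stack with affine diagonal and
$\varphi\colon U_R\to\stX$ a morphism. If $\varphi_{R'}$ extends, then so
does~$\varphi$.
\end{lemma}
\begin{proof}
We have $\Gamma(U_B,\sO)=B$ for every flat $R$-algebra $B$. Apply
Lemma~\pref{L:Hartogs} to $R'\otimes_R R'$ and $R'\otimes_R R'\otimes_R R'$. It
shows that the canonical descent datum on $\varphi_{R'}$ prolongs to a descent
datum on the extension. This datum is effective, because algebraic stacks with
quasi-affine diagonal satisfy fpqc descent~\cite[Cor.~10.7]{laumon}.
\end{proof}

We call a noetherian local ring \emph{strictly complete} if it is complete and
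its residue field is algebraically closed. Every regular local ring $R$ has a
flat local homomorphism to a strictly complete regular local ring $R'$ with
maximal ideal $\fm R'$~\cite[$0_{\mathrm{III}}$, 10.3.1]{ega}.
Lemma~\pref{L:descent} will allow us to replace $R$ by~$R'$.

\begin{definition}
A \emph{test algebra} for $(R,\fm)$ is an $R$-algebra $B$ such that
\begin{enumerate}
\item $\fm B\neq B$,
\item $H^i_\fm(B)=0$ for $i\leq 2$, and
\item $B$ is a $\QQ$-algebra or a perfect $\FF_p$-algebra.
\end{enumerate}
\end{definition}

\begin{remark}\label{R:test}
Condition (ii) says that $\Gamma(U_B,\sO)=B$ and $H^1(U_B,\sO)=0$. It holds if
$\fm$ contains a $B$-regular sequence of length three. A faithfully flat
\'etale algebra over a test algebra is a test algebra. If $R\to A$ is a finite
homomorphism of local rings, then a test algebra for $A$ is a test algebra
for~$R$.
\end{remark}

Our test algebras all come from the following theorem of Hochster and Huneke.
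We write $A^+$ for the integral closure of a domain $A$ in an algebraic closure
of its fraction field.

\begin{theorem}[{\cite{hochster-huneke}}]\label{T:HH}
Let $(A,\fm)$ be a complete noetherian local domain containing a field. There
is an $A$-algebra $B$ with $\fm B\neq B$ on which every system of parameters of
$A$ is a regular sequence. In positive characteristic one can take $B=A^+$, and
this ring is faithfully flat over every regular local subring of $A$ over which
$A$ is finite.
\end{theorem}

Since $A^+$ is perfect in positive characteristic, every such $A$ of dimension
at least three has a test algebra.


\section{The extension criterion}\label{S:criterion}

Here we prove that the extension of a morphism can be checked on any one test
algebra $B$. The rings in the next lemma play the role of the infinitesimal
neighborhoods of the graph of $\Spec B\to\Spec R$.

\begin{lemma}\label{L:Taylor}
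Let $R$ be a strictly complete regular local ring and let $B$ be a test algebra
for $R$. There is a tower of surjections of $R$-algebras
$$\cdots\to C_3\to C_2\to C_1=B$$
with the following properties.
\begin{enumerate}
\item The kernel of $C_{j+1}\to C_j$ is annihilated by the kernel of
$C_{j+1}\to B$ and is a free $B$-module of finite rank.
\item There is a homomorphism of $R$-algebras $\varprojlim C_j\to R'$ with $R'$
faithfully flat over $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k$ be the residue field and $x_1,\dots,x_n$ a regular system of parameters
of $R$. Since $\fm B\neq B$, there is a homomorphism from $B$ to a perfect
field $K$ which kills $\fm$. Let $v=(v_1,\dots,v_n)$ be variables.

If $k$ has characteristic zero, then $R=k[[x]]$. Make $B[[v]]$ an $R$-algebra
by the Taylor expansion $g(x)\mapsto g(x+v)\in R[[v]]$, followed by $R\to B$ on
coefficients. Put $C_j=B[[v]]/(v)^j$. The composite $R\to B[[v]]\to K[[v]]$ is
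$g(x)\mapsto g(v)$, which is faithfully flat.

Suppose that $k$ has characteristic $p>0$, so that $B$ is perfect. Write
$\Witt$ for Witt vectors and put $P=\Witt(k)[[x]]$. Then $R=P/(f)$ for an
element $f$ congruent to $p$ modulo $(x)$. Let $\phi$ be the lift of Frobenius
to $P$ with $\phi(x_i)=x_i^p$. As $P$ has no $p$-torsion, there is a ring
homomorphism $P\to\Witt(P)$ with ghost components $1,\phi,\phi^2,\dots$. It
sends $x_i$ to its Teichm\"uller representative and $g$ to
$(g,\delta(g),\dots)$, where $\delta(g)=(\phi(g)-g^p)/p$. Let
$\sigma\colon P\to\Witt(B)$ be the induced homomorphism and let
$$\tau\colon P\to\Witt(B)[[v]]$$
be the Taylor expansion followed by $\sigma$ on coefficients. With $J=(p,v)$,
we define the $R$-algebras
$$C_j=\Witt(B)[[v]]\big/\bigl((\tau(f))+J^j\bigr).$$

The sequence $p,v_1,\dots,v_n$ is regular with quotient $B$. Hence the graded
ring of $\Witt(B)[[v]]$ along $J$ is the polynomial ring $B[\pi,v]$, where
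$\pi$ is the class of $p$. The element $\delta(f)$ has constant term
$1-p^{p-1}$ and is therefore a unit of $P$. Since $f$ vanishes in $B$, the Witt
vector $\sigma(f)=(0,\delta(f),\dots)$ is $p$ times a unit. Thus
$\tau(f)\in J$, and its initial form is $a\pi+\sum b_iv_i$ with $a\in B^\times$.
This form is not a zero divisor, so the graded ring of
$\Witt(B)[[v]]/(\tau(f))$ along $J$ is
$B[\pi,v]/(a\pi+\sum b_iv_i)\cong B[v]$. This gives $C_1=B$ and~(i).

The same construction applies to $K$ in place of $B$. There $\sigma(x_i)=0$, so
$\tau$ is the faithfully flat homomorphism $\Witt(k)[[x]]\to\Witt(K)[[v]]$ with
$x_i\mapsto v_i$. The limit of the tower for $K$ is thus
$R'=R\otimes_P\Witt(K)[[v]]$, and $B\to K$ induces the homomorphism in~(ii).
\end{proof}

\begin{proposition}\label{P:test}
Let $R$ be a strictly complete regular local ring of dimension at least three,
let $\stX$ be an algebraic stack with affine diagonal and let
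$\varphi\colon U_R\to\stX$ be a morphism. If $\varphi_B$ extends for some test
algebra $B$, then $\varphi$ extends.
\end{proposition}
\begin{proof}
Let $\psi\colon\Spec B\to\stX$ be an extension. Choose a smooth morphism
$W\to\stX$ from an affine scheme whose image contains that of $\psi$. After
replacing $B$ by a faithfully flat \'etale $B$-algebra, we can lift $\psi$
to~$W$.

Put $Q=U_R\times_\stX W$. This is a scheme, smooth and affine over $U_R$, and
the lift of $\psi$ gives a $U_R$-morphism $s\colon U_B\to Q$. The pull-back
$s^*T_{Q/U_R}$ of the relative tangent bundle is the restriction to $U_B$ of
the pull-back of $T_{W/\stX}$ to $\Spec B$. It is therefore a direct summand of
a free module of finite rank, and
$$H^1(U_B,s^*T_{Q/U_R})=0.$$

Take the tower of Lemma~\pref{L:Taylor}. Each $U_{C_j}\subset U_{C_{j+1}}$ is a
square-zero thickening whose ideal is a finite sum of copies of $\sO_{U_B}$.
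The obstructions to lifting $s$ along these thickenings lie in sums of copies
of the group above. We thus obtain compatible $U_R$-morphisms
$s_j\colon U_{C_j}\to Q$.

Put $D=\Gamma(Q,\sO_Q)$. By induction $H^0_\fm(C_j)=H^1_\fm(C_j)=0$, that is,
$\Gamma(U_{C_j},\sO)=C_j$. Hence the $s_j$ define homomorphisms of $R$-algebras
$$D\to\varprojlim C_j\to R'.$$
Since $Q$ is affine over the quasi-compact open subscheme $U_R$ of $\Spec R$,
we have $Q=U_D$. So we get a $U_R$-morphism $U_{R'}\to Q$, which means that
$\varphi_{R'}$ factors through $W$. As $W$ is affine and
$\Gamma(U_{R'},\sO)=R'$, the morphism $\varphi_{R'}$ extends. We conclude by
Lemma~\pref{L:descent}.
\end{proof}

\begin{theorem}\label{T:criterion}
Let $R$ be a regular local ring, let $\stX$ be an algebraic stack with affine
diagonal and let $\varphi\colon U_R\to\stX$ be a morphism. Let $T$ be a finite
$R$-algebra which contains a field and has dimension at least three. Then
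$\varphi$ extends if and only if $\varphi_T$ extends.
\end{theorem}
\begin{proof}
Suppose that $\varphi_T$ extends. By Lemma~\pref{L:descent} we may take $R$ to
be strictly complete. Dividing $T$ by a suitable minimal prime, we may assume
that it is a domain, hence a complete local domain. Theorem~\pref{T:HH} gives a
test algebra $B$ for $T$. Then $\varphi_B$ extends and
Proposition~\pref{P:test} applies.
\end{proof}

\begin{example}
For $\stX=\BB\GL_r$, the theorem says that a vector bundle on $U_R$ is trivial
if it is trivial on $U_T$. Dimension two is not enough. Every vector bundle on
$U_T$ is trivial when $T$ is regular local of dimension two, whereas the second
syzygy of the residue field gives a non-trivial bundle on $U_R$ when
$\dim R\geq3$.
\end{example}


\section{Local rings of small embedding codimension}\label{S:small-codim}

Throughout this section $(A,\fm)$ is a strictly complete local domain
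containing a field. We fix a coefficient field $k$, let $m$ be the dimension of
$A$, and assume that $\fm$ is generated by $n$ elements $x_1,\dots,x_n$. The
aim is to trivialize torsors under solvable groups on $U_A$ when $2m\geq n+3$.
Note that this inequality forces $m\geq3$. We begin with finite groups, where
the argument is that of Fulton and Hansen.

\begin{lemma}\label{L:pi1}
If $2m\geq n+2$, then every finite \'etale surjection $Y\to U_A$ has a section.
\end{lemma}
\begin{proof}
Let $T$ be the normalization of $A$ in the function field of an irreducible
component of $Y$. It is a complete local domain, finite over $A$, and there is
a $U_A$-morphism $h\colon U_T\to Y$. As $k$ is algebraically closed,
$T\mathbin{\widehat\otimes}_k T$ is a complete local domain of dimension
$2m$~\cite[IV, 7.5]{ega}. Its quotient by the $n$ elements
$x_i\otimes1-1\otimes x_i$ is $T\otimes_A T$.

Grothendieck's connectedness theorem~\cite[Exp.~XIII, Thm.~2.1]{sga2} says that
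the quotient of a complete local domain of dimension $r$ by at most $r-2$
non-units has connected punctured spectrum. Thus $U_T\times_{U_A}U_T$ is
connected. The locus where $h\circ\pr_1$ and $h\circ\pr_2$ agree is open and
closed and contains the diagonal, so it is everything. Morphisms between
\'etale schemes descend along finite
surjections~\cite[Exp.~IX, Prop.~3.2]{sga1}, so $h$ comes from a section.
\end{proof}

\begin{proposition}\label{P:Pic-p}
Suppose that $k$ has characteristic $p>0$ and that $2m\geq n+3$. Let
$y_1,\dots,y_m$ be a system of parameters of $A$. There is a test algebra $B$,
faithfully flat over $k[[y]]$, such that every line bundle on $U_A$ becomes
trivial on $U_B$.
\end{proposition}
\begin{proof}
\emph{Step 1: the product and its diagonal.}
Let $D=A\mathbin{\widehat\otimes}_k A$, with maximal ideal $\fn$. It is finite
over $k[[y,y']]$, where $y=y\otimes1$ and $y'=1\otimes y$. Put
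$v_i=x_i\otimes1-1\otimes x_i$ and $J=(v_1,\dots,v_n)$, so that $D/J=A$. Let
$$\Omega=\pr_1^{-1}(U_A)\cap\pr_2^{-1}(U_A)\subset\Spec D.$$
This open subset contains $V(J)\setminus\{\fn\}$. We use the same letter for a
complex of $D$-modules and for the associated complex of sheaves on $\Omega$.

Let $C$ be the $(y,y')$-adic completion of $A^+\otimes_kA^+$. It is a
$D$-algebra, and it is perfect because it is the completion of a perfect ring
along a finitely generated ideal. It is also the completion of
$$A^+\otimes_{k[[y]]}k[[y,y']]\otimes_{k[[y']]}A^+.$$
By Theorem~\pref{T:HH} and~\cite[Tag 0AGW]{stacks}, it is therefore faithfully
flat over $k[[y,y']]$. In particular $H^i_\fn(C)=0$ for $i<2m$. Moreover
$\Gamma(\Omega,C)=C$, since the $C$-regular sequence $y_1y_1',y_2y_2'$ vanishes
on the complement of $\Omega$.

Let $K$ be the Koszul complex of $v_1,\dots,v_n$ over $D$, placed in degrees
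$[-n,0]$, and let $X=K\otimes_DC$. The complex $R\Gamma_\fn(X)$ has cohomology
only in degrees $\geq 2m-n\geq3$, and $X$ is acyclic outside $V(J)$. It follows
that
\begin{equation}\label{E:Ext}
\Ext^i_D(F,X)=\Ext^i_{\Omega}(F,X)\qquad(i\leq1)
\end{equation}
for every $D$-module $F$. For $F=D$ this gives
\begin{equation}\label{E:H01}
H^0(\Omega,X)=C/JC,\qquad H^1(\Omega,X)=0.
\end{equation}

Since $D$ is noetherian, the Koszul complexes of $v_1^a,\dots,v_n^a$ and the
modules $D/(v_1^a,\dots,v_n^a)$ form isomorphic pro-objects of the derived
category~\cite[Tag 0921]{stacks}. We can therefore fix a power $q$ of $p$ and a
morphism
$$D/(v_1^q,\dots,v_n^q)\to K$$
in the derived category which induces the natural surjection on $H^0$.

\emph{Step 2: lifting from the diagonal.}
Let $\sL$ be a line bundle on $\Omega$ with a surjection
$\sL\to\sO_\Omega/(v_1^q,\dots,v_n^q)$. We claim that the induced map
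$\sL\to C/JC$ lifts to a map $\theta\colon\sL\to C$ of sheaves on $\Omega$.

By the choice of $q$ we have a morphism $s\colon\sL\to K$ in the derived
category of $\Omega$, which is surjective on the zeroth cohomology sheaf. Using
the multiplication of the Koszul complex we obtain
$$\sL\otimes X\to K\otimes X\to X.$$
Locally this is multiplication by a function which is a unit modulo $J$. Since
$J$ kills the cohomology of $X$, it is a quasi-isomorphism. Thus
$\Ext^1_\Omega(\sL,X)\cong H^1(\Omega,X)=0$.

Choose a finite $D$-module $F$ extending $\sL$ and a resolution $F_\bullet$ of
$F$ by finite free modules. Put $G_0=\Hom_D(F_\bullet,C)$ and let $G_i$ be the
cone of $v_i$ on $G_{i-1}$. Then $H^j(G_n)=\Ext^j_D(F,X)$, so $H^1(G_n)=0$
by~\eqref{E:Ext}. Consider the exact sequences
$$H^0(G_{i-1})\to H^0(G_i)\to H^1(G_{i-1})\xrightarrow{\;v_i\;}H^1(G_{i-1})\to
H^1(G_i).$$
The terms of $G_i$ are finite sums of copies of $C$, so its cohomology modules
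are derived $\fn$-complete. Such a module vanishes if some element of $\fn$
acts surjectively on it~\cite[Tags 091U, 0G1U]{stacks}. By descending induction
$H^1(G_i)=0$ for all $i$. Consequently
$$\Hom_D(F,C)=H^0(G_0)\to H^0(G_n)=\Hom_\Omega(\sL,X)$$
is surjective. Any preimage of $\sL\xrightarrow{s}K\to X$ gives the required
map~$\theta$.

\emph{Step 3: conclusion.}
Let $L$ be a line bundle on $U_A$. The line bundle
$\pr_1^*L\otimes\pr_2^*L^{-1}$ on $\Omega$ is trivial modulo $J$. Pulling back
by a power of Frobenius, we see that
$$\sL=\pr_1^*L^q\otimes\pr_2^*L^{-q}$$
is trivial modulo $(v_1^q,\dots,v_n^q)$. Step 2 applies to $\sL$ and to its
inverse, and gives $\theta\colon\sL\to C$ and $\theta'\colon\sL^{-1}\to C$.
Their product is an element $u\in\Gamma(\Omega,C)=C$ whose image in the sheaf
$C/JC$ is invertible on $\Omega$. Multiplication by $u$ is then a
quasi-isomorphism of $X$ on $\Omega$, so it is bijective on the module $C/JC$
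by~\eqref{E:H01}. As $C$ is $\fn$-adically complete, $u$ is a unit of $C$.
Hence $\sL$ is trivial on the preimage of $\Omega$ in $\Spec C$.

Let $B$ be the localization of $C$ at the non-zero elements of $k[[y']]$,
viewed as an $A$-algebra through the first factor. It is perfect. It is
faithfully flat over $k[[y]]$, because the prime $(y)$ of $k[[y,y']]$ survives
in the localization. So $B$ is a test algebra. The second projection maps
$\Spec B$ to the generic point of $\Spec A$. Thus $U_B$ maps to $\Omega$, and
$\pr_2^*L$ is trivial on it. It follows that $L^q$ is trivial on $U_B$. Since
Frobenius is an automorphism of $U_B$, so is~$L$.
\end{proof}

\begin{proposition}\label{P:Pic-0}
Suppose that $k$ has characteristic zero and that $2m\geq n+3$. Given finitely
many line bundles on $U_A$, there is a test algebra $B$ such that they all
become trivial on $U_B$.
\end{proposition}
\begin{proof}
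Extend each line bundle and its inverse to finite $A$-modules $M_i$ and $M_i'$,
with a pairing $M_i\otimes M_i'\to A$ which is an isomorphism over $U_A$. If
$\Gamma(U_B,\sO)=B$, then the line bundle is trivial on $U_B$ if and only if
there are $A$-linear maps $\alpha_i\colon M_i\to B$ and
$\alpha_i'\colon M_i'\to B$ with
\begin{equation}\label{E:pairing}
\alpha_i(a)\,\alpha_i'(a')=\langle a,a'\rangle\qquad(a\in M_i,\ a'\in M_i').
\end{equation}

We may assume that $y=(x_1,\dots,x_m)$ is a system of parameters. Then $A$ is a
finite algebra over $P=k[[y]]$, generated by $n-m$ elements. Choose a
$P$-linear map $t\colon A\to P$ with $t(1)\neq0$. The homomorphism
$\ZZ[y]\to P$ is regular. By Popescu's theorem~\cite{popescu}, $P$ is thus a
directed colimit of smooth $\ZZ[y]$-algebras $P_\lambda$. After discarding
small indices, the algebra $A$ with its $n-m$ generators, the modules, the
pairings and the map $t$ descend compatibly to all $P_\lambda$. We may assume
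that the descended pairings are isomorphisms outside $V(y)$. Write $A_\lambda$
for the descended finite $P_\lambda$-algebra.

Fix $\lambda$. By smoothness, the $(y)$-adic completion of $P_\lambda$ is
isomorphic to $\Lambda[[y]]$, where $\Lambda=P_\lambda/(y)$ is smooth over
$\ZZ$. The element $t(1)$ is non-zero in this completion, as it is non-zero
in $P$. One of its coefficients is then non-zero at some closed point of
$\Spec\Lambda$. We obtain a $\ZZ[y]$-homomorphism $P_\lambda\to\kappa[[y]]$
which does not kill $t(1)$, where $\kappa$ is the algebraic closure of a finite
field.

The finite $\kappa[[y]]$-algebra $A_\lambda\otimes_{P_\lambda}\kappa[[y]]$ has
a non-zero linear form, so it has a quotient which is a domain containing
$\kappa[[y]]$. This quotient is strictly complete, of dimension $m$ and of
embedding dimension at most $n$. The pairings show that our modules are
invertible on its punctured spectrum. Proposition~\pref{P:Pic-p} now provides
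an $A_\lambda$-algebra $B_\lambda$ on which $y$ is a regular sequence, with
$(y)B_\lambda\neq B_\lambda$, together with solutions of~\eqref{E:pairing}. Put
$$B=\varinjlim_\lambda\prod_{\mu\geq\lambda}B_\mu.$$
This is an algebra over $\varinjlim A_\lambda=A$. The sequence $y$ is regular
on $B$ and $(y)B\neq B$, so $B$ is a test algebra. The solutions
of~\eqref{E:pairing} in the $B_\mu$ combine to solutions in~$B$.
\end{proof}

\begin{definition}
Let $\stX$ be an algebraic stack with affine diagonal. A point of $\stX$ has
\emph{solvable stabilizer} if the automorphism group $G$ of a geometric point
$\Spec\kappa\to\stX$ over it has solvable reduced identity component.
Equivalently, $G(\kappa)$ has a solvable subgroup of finite index.
\end{definition}

Thus arbitrary finite group schemes are allowed as stabilizers.

\begin{theorem}\label{T:gerbe}
Suppose that $2m\geq n+3$. Let $\stG$ be a gerbe of finite type over a field
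$\kappa$, with affine diagonal and solvable stabilizer. For every morphism
$\psi\colon U_A\to\stG$ there is a test algebra $B$ such that $\psi_B$ extends.
\end{theorem}
\begin{proof}
Choose a finite extension $\kappa'/\kappa$ such that $\stG_{\kappa'}=\BB G$ and
such that $H=(G^0)_\red$ is a smooth split solvable subgroup. Thus
$H=H_u\rtimes\GG_m^r$, where $H_u$ is a successive extension of copies of
$\GG_a$. The morphism
$$\BB H\to\BB G^0\to\BB G\to\stG$$
is a composition of finite \'etale surjections and finite universal
homeomorphisms. In characteristic zero the latter do not occur.

Let $Y$ be $U_A$ in characteristic zero and the perfection of $U_A$ in
characteristic $p$. Perfection does not change the \'etale site, so finite
\'etale surjections onto $Y$ have sections by Lemma~\pref{L:pi1}. A universal
homeomorphism onto a perfect scheme has a section as well, because it becomes
an isomorphism after perfection. Hence $\psi|_Y$ lifts to $\BB H$ and defines
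an $H$-torsor on~$Y$.

The associated $\GG_m^r$-torsor consists of $r$ line bundles. In characteristic
$p$, a $p$-power of each of them comes from $U_A$. By
Proposition~\pref{P:Pic-p} or~\pref{P:Pic-0} they become trivial on $U_B$ for
some test algebra $B$. Here we use that in characteristic $p$ the scheme $U_B$
is perfect, so that it maps to $Y$ and its Picard group has no $p$-torsion. On
$U_B$ the torsor thus reduces to $H_u$, and it is trivial because
$H^1(U_B,\sO)=0$. Therefore $\psi_B$ factors through $\Spec\kappa'$. The
morphism $U_B\to\Spec\kappa'$ extends since $\Gamma(U_B,\sO)=B$.
\end{proof}


\section{Purity for stacks with solvable stabilizers}\label{S:purity}

We now combine the two preceding sections. The local statement involves only
one stabilizer.

\begin{theorem}\label{T:local}
Let $\stX$ be a locally noetherian algebraic stack with affine diagonal. Let
$R$ be a regular local ring of dimension $n$ and let
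$\varphi\colon U_R\to\stX$ be a morphism. Suppose that there is a prime
$\fp\subset R$ such that
\begin{enumerate}
\item $R/\fp$ contains a field and $2\dim R/\fp\geq n+3$, and
\item $\varphi$ maps $U_{R/\fp}$ to a single point $x$, which has solvable
stabilizer.
\end{enumerate}
Then $\varphi$ extends.
\end{theorem}
\begin{proof}
By Lemma~\pref{L:descent} we may pass to a strictly complete ring $R'$,
replacing $\fp$ by a minimal prime of $\fp R'$ whose quotient has the same
dimension. So assume that $R$ is strictly complete and put $A=R/\fp$. The
morphism $\varphi_A$ factors through the residual gerbe at $x$ by
Lemma~\pref{L:gerbe}. By Theorem~\pref{T:gerbe} it extends over a test algebra,
and Proposition~\pref{P:test} finishes the proof.
\end{proof}

\begin{definition}
An algebraic stack $\stX$ \emph{satisfies purity in codimension $N$} if
$\stX(S)\to\stX(S\setminus Z)$ is an equivalence for every regular scheme $S$
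and every closed subset $Z$ with $\dim\sO_{S,z}\geq N$ for all $z\in Z$.
\end{definition}

By smooth descent, the same then holds for regular algebraic stacks $S$.

\begin{theorem}\label{T:purity}
Let $\stX$ be a locally noetherian algebraic stack with affine diagonal.
Suppose that every point of $\stX$ has solvable stabilizer and codimension at
most $c$. Then $\stX$ satisfies purity in codimension $2c+3$.
\end{theorem}
\begin{proof}
First let $R$ be a regular local ring of dimension $n\geq2c+3$ and residue
characteristic $p\geq0$, and let $\varphi\colon U_R\to\stX$ be a morphism. The
closed subset $U_0=U_R\cap V(p)$ is not empty. Choose a point
$x\in\varphi(U_0)$ of maximal codimension and put
$Y=\varphi^{-1}(\overline{\{x\}})$. As $p$ vanishes at $x$, we have
$Y\subseteq U_0$. Proper specializations of $x$ have larger codimension, so
$\varphi(Y)=\{x\}$. Let $\fp$ be a maximal point of $Y$. It has height at most
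$c$ by Lemma~\pref{L:height}, so
$$2\dim R/\fp\geq2(n-c)\geq n+3.$$
The ring $R/\fp$ contains a field and $U_{R/\fp}\subseteq Y$. Thus $\varphi$
extends by Theorem~\pref{T:local}.

Now let $S$ and $Z$ be as in the definition and let
$\varphi\colon S\setminus Z\to\stX$. Restriction is fully faithful by
Lemma~\pref{L:Hartogs}, also after \'etale base change on $S$. Local extensions
therefore glue, and we may shrink $Z$ until $\varphi$ does not extend to an
\'etale neighborhood of any point of $Z$. Suppose that $Z$ is not empty and let
$z$ be a maximal point of it. By the first paragraph, $\varphi$ extends over
$R=\sO_{S,z}$. After passing to an \'etale neighborhood of $z$, the extension
lifts to an affine scheme $W$ which is smooth over $\stX$. The finitely
presented morphism
$$(S\setminus Z)\times_\stX W\to S\setminus Z$$
then has a section over $U_R$, and hence over $S_1\setminus Z$ for some open
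neighborhood $S_1$ of $z$. The resulting morphism $S_1\setminus Z\to W$ extends
to $S_1$, because $S_1$ is normal and $W$ is affine. This is a contradiction.
\end{proof}

If $\stX$ is of finite type over $\ZZ$ or over a field, then the dimension of
any smooth presentation of finite type can serve as $c$.

\begin{corollary}\label{C:projective}
Let $\stX$ be as in Theorem~\pref{T:purity}, let $k$ be a field and let
$n\geq2c+2$. Every morphism $\varphi\colon\PP^n_k\to\stX$ extends to
$[\mathbb{A}^{n+1}_k/\GG_m]$. In particular, $\varphi^*E$ is a direct sum of
line bundles for every vector bundle $E$ on $\stX$.
\end{corollary}
\begin{proof}
The complement of $\PP^n_k$ in this regular stack has codimension $n+1$, and
finite graded projective modules over a polynomial ring are graded free.
\end{proof}

\begin{example}\label{E:sharp}
We work over an algebraically closed field and let $R$ be the local ring of
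$\mathbb{A}^n$ at the origin.
\begin{enumerate}
\item For $\BB\GG_a$ we have $c=0$, and purity fails in codimension two. For
$\PP^c$ purity fails in codimension $c+1$. So the bound is optimal for $c=0$
and must grow linearly with $c$.
\item For $\BB\GL_r$ we also have $c=0$, but the cotangent bundle of $\PP^r$,
$r\geq2$, shows that purity fails in codimension $r+1$. Thus solvability cannot
be omitted.
\item Let $G=\SL_2\times\SL_2$ act on the space $\PP^3$ of $2\times2$ matrices.
Take $n=4$ and the natural morphism $U_R\to[\PP^3/G]$. The matrices of rank one
form a cone of dimension three, which maps to a single point with solvable
stabilizer. The morphism does not extend, since the cotangent bundle of $\PP^3$
descends to $[\PP^3/G]$. Thus $n+3$ cannot be replaced by $n+2$ in
Theorem~\pref{T:local}.
\end{enumerate}
\end{example}


\section{Weil restrictions and Hilbert stacks}\label{S:Hilbert}

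Let $\Lambda$ be a field or a localization of $\ZZ$. In this section all
schemes and stacks are over $\Lambda$. The Hilbert stack $\HilbSt^d_\stX$
parameterizes finite flat covers $X\to S$ of rank $d$ with a morphism
$X\to\stX$. We write $\HilbSt^d$ when $\stX=\Spec\Lambda$. If $\stX$ is
algebraic and of finite type with affine diagonal, then so are $\HilbSt^d_\stX$
and the Weil restrictions of $\stX$ along finite flat morphisms of finite
presentation~\cite[Thm.~3.7, Prop.~3.8, Thm.~4.4]{rydh}. We let
$\mathfrak{B}_d\to\HilbSt^d$ be the $\GL_d$-torsor of bases. Thus
$\mathfrak{B}_d$ is the affine scheme of commutative algebra structures on a
free module of rank~$d$.

\begin{lemma}\label{L:Weil}
Let $\stX$ be an algebraic stack with affine diagonal and solvable stabilizers
and let $X$ be a finite scheme over an algebraically closed field. The
automorphism group of any object of $\stX(X)$ has a solvable subgroup of finite
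index.
\end{lemma}
\begin{proof}
The group in question is $G(X)$ for an affine group scheme $G$ over $X$. The
assertion holds for $G(X_\red)$ by hypothesis. The kernel of
$G(X)\to G(X_\red)$ is solvable, because restriction along a square-zero
thickening has abelian kernel.
\end{proof}

Weil restriction carries purity over to singular bases.

\begin{theorem}\label{T:Weil}
Let $\stX$ be an algebraic stack of finite type with affine diagonal and
solvable stabilizers. For every $d$ there is an integer $N$ with the following
property. If $X$ is finite and flat of rank $d$ over a regular scheme $S$, and
$Z\subset X$ is closed of codimension at least $N$, then
$\stX(X)\to\stX(X\setminus Z)$ is an equivalence.
\end{theorem}
\begin{proof}
Let $\stY\to\mathfrak{B}_d$ be the Weil restriction of the constant stack
$\stX$ along the universal cover. It is of finite type, has affine diagonal,
and has solvable stabilizers by Lemma~\pref{L:Weil}. So it satisfies purity in
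some codimension $N\geq3$.

The scheme $X$ is Cohen--Macaulay, so Lemma~\pref{L:Hartogs} gives full
faithfulness. The same lemma lets us work locally on $S$ and enlarge $Z$ to the
preimage of its image $Z_0\subset S$, which has codimension at least $N$. We
may thus assume that $X$ is classified by a morphism $S\to\mathfrak{B}_d$. A
morphism $X\setminus Z\to\stX$ is then a $\mathfrak{B}_d$-morphism
$S\setminus Z_0\to\stY$. It extends to $S$, and the extension lies over
$\mathfrak{B}_d$ because this scheme is affine.
\end{proof}

We next let the cover vary. Let $\HilbSt^{d,\lci}_\stX\subseteq\HilbSt^d_\stX$
be the open substack where the fibers of $X\to S$ are local complete
intersections. In characteristic zero the following lemma is a conjecture of
Halperin, proved by Kraft and Procesi in the homogeneous case and by Schulze
and Perepechko in general~\cite{kraft-procesi,schulze,perepechko}. We adapt the
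count of highest weights in~\cite{perepechko} so that it needs neither Levi
subgroups nor complete reducibility.

\begin{lemma}\label{L:Halperin}
Let $k$ be an algebraically closed field of characteristic zero or $p>3d$. If
$A$ is a $k$-algebra of length $d$ which is a local complete intersection, then
$\Aut(A)^0_\red$ is solvable.
\end{lemma}
\begin{proof}
We may assume that $A$ is local. Write $A=P/I$, where $P=k[t_1,\dots,t_e]$ and
$I\subseteq\fm^2$ is primary to $\fm=(t)$. Both $V=\fm/\fm^2$ and $W=I/\fm I$
have dimension $e<d$. Choose $s$ with $\fm^s\subseteq\fm I$ and let $G$ be the
reduced identity component of the group of automorphisms of $P/\fm^s$ that
preserve $I$. It acts on $A$, $V$ and $W$ and surjects onto $\Aut(A)^0_\red$.
Suppose that $G$ is not solvable.

Choose a maximal torus of $G$ and a root $\alpha$ of the reductive quotient
$\overline{G}$, with its homomorphism $\SL_2\to\overline{G}$. Let
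$h\in\operatorname{Lie}G$ be the derivative of the coroot. Let
$\partial\in\operatorname{Lie}G$ be a lift of weight $-\alpha$ of the lowering
operator, so that $[h,\partial]=-2\partial\neq0$. The derivation $h$ is
semisimple and non-zero, so it acts non-trivially on $V$. Every
finite-dimensional $G$-module has a filtration, stable under $h$ and
$\partial$, whose quotients are simple $\mathfrak{sl}_2$-modules
$\operatorname{Sym}^a(k^2)$. In characteristic $p$ these are restricted modules
and $a<p$.

For $A$, $V$ and $W$ we have $a<d$. The eigenvalues of $h$ on these spaces thus
lift uniquely to integers of absolute value less than $d$, which define
$\ZZ$-gradings. As $p=0$ or $p>3d$, the algebra $A$ is graded and $\partial$
has degree $-2$. Choose the $t_i$ to be eigenvectors of $h$ modulo $\fm^s$ and
grade $P$ accordingly. Then $I$ is homogeneous. The grading that $P$ induces on
$W$ is the one just defined. Indeed, the two agree modulo $p$, and
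$W=\Tor_1^P(A,k)$ is a subquotient of $V\otimes A$, whose degrees have absolute
value less than $2d$. Lift the derivation $\partial$ of $A$ to a derivation
$\tilde\partial$ of $P$ of degree $-2$. It preserves $\fm$ and $I$. It induces
$\partial$ on $W$, because a derivation with values in $I$ maps
$I\subseteq\fm^2$ into $\fm I$.

For $M=V$ or $W$ and $b\geq0$, put $\nu_b(M)=\dim M_b+\dim M_{b+1}$. This is
the number of simple quotients in the filtration with $a\geq b$. Hence
$\nu_b(M)$ is non-increasing in $b$ and $\sum_{b\geq0}\nu_b(M)=e$. Also,
$\partial$ is injective on $M_j$ for $j>0$. We claim that
\begin{equation}\label{E:weights}
\nu_b(V)\leq\nu_{2b}(W).
\end{equation}
Let $\fa\subseteq\fm$ be the ideal generated by the $t_i$ with $\deg t_i<b$ and
the $\tilde\partial t_i$ with $\deg t_i\geq b+2$. The local ring $(P/\fa)_\fm$
has dimension at least $\nu_b(V)$. Looking at monomials, we see that $\fa$
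contains the homogeneous elements of $\fm$ of degree less than $b$ and those of
$\fm^2$ of degree less than $2b$. In particular $\fa$ contains all
$\tilde\partial t_i$, hence all of $\tilde\partial P$. The image of $I$ in
$(P/\fa)_\fm$ is therefore generated by lifts of a basis of
$W_{\geq2b}/\partial W_{\geq2b+2}$, that is, by $\nu_{2b}(W)$ elements. This
image is primary to the maximal ideal, and~\eqref{E:weights} follows from
Krull's height theorem.

Summing over $b$ gives $e\leq e-\sum_b\nu_{2b+1}(W)$. Thus $\nu_1(W)=0$, and so
$\nu_1(V)\leq\nu_2(W)=0$. This says that $h$ acts trivially on $V$, a
contradiction.
\end{proof}

\begin{theorem}\label{T:Hilbert}
Let $d\geq2$ and suppose that $(3d)!$ is invertible in $\Lambda$.
\begin{enumerate}
\item If $\stX$ is an algebraic stack of finite type with affine diagonal and
solvable stabilizers, then so is $\HilbSt^{d,\lci}_\stX$. In particular, it
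satisfies purity in some codimension.
\item The stack $\HilbSt^{d,\lci}$ satisfies purity in codimension
$2d\log_2d+3$.
\end{enumerate}
\end{theorem}
\begin{proof}
The automorphism group of a geometric point $\xi\colon X\to\stX$ of the Hilbert
stack is an extension of a subgroup of $\Aut(X)$ by the automorphism group of
$\xi\in\stX(X)$. So (i) follows from Lemmas~\pref{L:Weil}
and~\pref{L:Halperin} and Theorem~\pref{T:purity}.

For (ii) we bound $c$. Finite local complete intersections are smoothable.
Hence the \'etale algebras are dense in every geometric fiber of the complete
intersection locus of $\mathfrak{B}_d\to\Spec\Lambda$. They form one
$\GL_d$-orbit with finite stabilizer, so these fibers have dimension $d^2$. The
orbit of an algebra $A$ thus has codimension $\dim\Aut(A)$ in its fiber. Let
the local factors of $A$ have lengths $d_i$ and embedding dimensions $e_i$. The
$i$th factor is defined by $e_i$ equations of order at least two, so
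$d_i\geq2^{e_i}$. Its automorphisms are determined by the images of $e_i$
generators of the maximal ideal. Allowing one for the dimension of $\Lambda$,
every point has codimension at most
$$1+\sum e_i(d_i-1)\leq1+(d-1)\log_2d\leq d\log_2d.$$
Now apply Theorem~\pref{T:purity}.
\end{proof}

The following consequence concerns singularities in positive and mixed
characteristic. The ring is not assumed to be reduced or Cohen--Macaulay.

\begin{corollary}\label{C:ci}
Let $d\geq2$ and let $A$ be a complete noetherian local ring which is
equidimensional and $(S_2)$, with infinite residue field of characteristic
$p>3d$. Suppose that $p$ is either zero or not a zero divisor in $A$, that
$A/pA$ has multiplicity $d$, and that $\dim A\geq2d\log_2d+3$. If the local
rings of the punctured spectrum are complete intersections, then so is~$A$.
\end{corollary}
\begin{proof}
Lift a minimal reduction of the maximal ideal of $A/pA$ to a sequence $y$ in
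$A$. Let $R$ be the ring of power series in $y$ over a coefficient ring. Then
$R$ is regular and $A$ is a finite reflexive $R$-module of rank $d$. Since
$U_A$ is Cohen--Macaulay, it is flat over $U_R$, and its fibers are local
complete intersections. By Theorem~\pref{T:Hilbert} this cover extends to a
finite flat $R$-algebra $A'$ with complete intersection fibers. Both rings have
depth at least two, so $A=\Gamma(U_A,\sO)=A'$.
\end{proof}

\begin{example}
The cone over the Segre embedding of $\PP^1\times\PP^{d-1}$ is an isolated
Cohen--Macaulay singularity of multiplicity $d$ and dimension $d+1$. For
$d\geq3$ it is not a complete intersection. So the bound in
Theorem~\pref{T:Hilbert}~(ii) is optimal up to a factor of order $\log d$.

Some restriction on the characteristic is needed in Lemma~\pref{L:Halperin}.
The Frobenius kernel of a vector bundle of rank $r$ is a complete intersection
cover of rank $p^r$ with an action of $\GL_r$ on its fibers. Its structure
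sheaf contains the dual bundle as a direct summand. Purity for
$\HilbSt^{d,\lci}$ in all characteristics would therefore imply purity for
$\BB\GL_r$ over $\FF_p$.
\end{example}

We end with families of dimension one, for which no primes have to be excluded.

\begin{theorem}\label{T:curves}
Let $g\geq1$ and $e\geq1$. Let $\mathscr{C}_{g,e}$ be the stack over $\ZZ$ of
flat proper families of geometrically reduced and geometrically connected
curves of arithmetic genus $g$, with a line bundle which is very ample of
degree $e$ on the fibers. Then $\mathscr{C}_{g,e}$ satisfies purity in some
codimension.
\end{theorem}
\begin{proof}
The stack is open in the algebraic stack of polarized proper
schemes~\cite{stacks}. It is of finite type, since all its curves embed in
$\PP^e$ with the same Hilbert polynomial. Its diagonal is affine, since an
isomorphism of polarized families is given by isomorphisms between finitely
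many graded pieces of large degree of the section rings, subject to closed
conditions.

Let $C$ be such a curve over an algebraically closed field $k$. The group
$\Aut(C)(k)$ acts faithfully on the normalization. A subgroup of finite index
preserves each component and fixes the points over the singular locus. As
$g\geq1$ and $C$ is connected, every rational component contains such a point.
Hence $\Aut(C)(k)$ has a solvable subgroup of finite index. The stabilizers of
$\mathscr{C}_{g,e}$ are extensions of subgroups of these groups by $k^\times$,
and Theorem~\pref{T:purity} applies.
\end{proof}


\appendix
\section{Points of algebraic stacks}\label{A:points}

Algebraic stacks are understood as in~\cite[App.~A]{rydh} and~\cite{stacks}.
Let $\stX$ be locally noetherian with affine diagonal, let $x\in|\stX|$, and
let $\stZ$ be the closure of $x$ with its reduced structure. A dense open
substack of $\stZ$ is a gerbe over an integral
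scheme~\cite[Tag 06RC]{stacks}. Its generic fiber is the \emph{residual gerbe}
$\stG_x$, a gerbe of finite type over a field~\cite[\S11]{laumon}.

\begin{lemma}\label{L:gerbe}
A morphism from a reduced scheme to $\stX$ with image $\{x\}$ factors through
$\stG_x$.
\end{lemma}
\begin{proof}
It factors through $\stZ$ and then through the open substack above. The induced
morphism to the integral scheme has the generic point as its image.
\end{proof}

Let $W\to\stX$ be a smooth morphism from a scheme and let $w$ be a maximal
point of $W\times_\stX\stZ$. By flatness $w$ lies over $x$. The
\emph{codimension} of $x$ is $\codim(x)=\dim\sO_{W,w}$. Passing to the fiber
product of two such morphisms shows that it does not depend on $(W,w)$. Since
generizations lift to $W$, a proper specialization of $x$ has strictly larger
codimension. If $x$ corresponds to an orbit in a quotient stack $[W/G]$, with
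$G$ smooth over a field, then $\codim(x)$ is the codimension of that orbit.

\begin{lemma}\label{L:height}
Let $Y$ be a locally noetherian scheme and $\varphi\colon Y\to\stX$ a morphism.
If $u$ is a maximal point of $\varphi^{-1}(\stZ)$ with $\varphi(u)=x$, then
$\dim\sO_{Y,u}\leq\codim(x)$.
\end{lemma}
\begin{proof}
Choose a smooth morphism $W\to\stX$ from an affine scheme with $x$ in its
image. Put $Q=Y\times_\stX W$ and let $q$ be a maximal point of the fiber
$Q_u$. Then $\dim\sO_{Q,q}=\dim\sO_{Y,u}$. The morphism
$\Spec\kappa(u)\to\stG_x$ is flat. Hence the image $w\in W$ of $q$ is a maximal
point of $W\times_\stX\stG_x$, and so of $W\times_\stX\stZ$. The closed point
is the only point of $\Spec\sO_{Q,q}$ over $x$. The closed fiber of
$\Spec\sO_{Q,q}\to\Spec\sO_{W,w}$ therefore has dimension zero, and
$\dim\sO_{Q,q}\leq\dim\sO_{W,w}=\codim(x)$.
\end{proof}


\begin{thebibliography}{SGA2}

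\bibitem[AS07]{aschenbrenner-schoutens}
M.\ Aschenbrenner and H.\ Schoutens, \emph{Lefschetz extensions, tight closure
and big Cohen--Macaulay algebras}, Israel J.\ Math.\ \textbf{161} (2007),
221--310.

\bibitem[Aus61]{auslander}
M.\ Auslander, \emph{Modules over unramified regular local rings}, Illinois J.\
Math.\ \textbf{5} (1961), 631--647.

\bibitem[BV74]{barth-vandeven}
W.\ Barth and A.\ Van de Ven, \emph{A decomposability criterion for algebraic
$2$-bundles on projective spaces}, Invent.\ Math.\ \textbf{25} (1974), 91--106.

\bibitem[BJ14]{bhatt-dejong}
B.\ Bhatt and A.\ J.\ de Jong, \emph{Lefschetz for local Picard groups}, Ann.\
Sci.\ \'Ec.\ Norm.\ Sup\'er.\ (4) \textbf{47} (2014), 833--849.

\bibitem[\v{C}S24]{cesnavicius-scholze}
K.\ \v{C}esnavi\v{c}ius and P.\ Scholze, \emph{Purity for flat cohomology},
Ann.\ of Math.\ (2) \textbf{199} (2024), 51--180.

\bibitem[EGA]{ega}
A.\ Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique}, Publ.\
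Math.\ IH\'ES, 1960--1967.

\bibitem[FH79]{fulton-hansen}
W.\ Fulton and J.\ Hansen, \emph{A connectedness theorem for projective
varieties, with applications to intersections and singularities of mappings},
Ann.\ of Math.\ (2) \textbf{110} (1979), 159--166.

\bibitem[Hal14]{halic}
M.\ Halic, \emph{Vector bundles on projective varieties which split along
$q$-ample subvarieties}, arXiv:1410.1207.

\bibitem[Har74]{hartshorne}
R.\ Hartshorne, \emph{Varieties of small codimension in projective space},
Bull.\ Amer.\ Math.\ Soc.\ \textbf{80} (1974), 1017--1032.

\bibitem[HO74]{hartshorne-ogus}
R.\ Hartshorne and A.\ Ogus, \emph{On the factoriality of local rings of small
embedding codimension}, Comm.\ Algebra \textbf{1} (1974), 415--437.

\bibitem[HH92]{hochster-huneke}
M.\ Hochster and C.\ Huneke, \emph{Infinite integral extensions and big
Cohen--Macaulay algebras}, Ann.\ of Math.\ (2) \textbf{135} (1992), 53--89.

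\bibitem[Hor64]{horrocks}
G.\ Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring},
Proc.\ London Math.\ Soc.\ (3) \textbf{14} (1964), 689--713.

\bibitem[KP87]{kraft-procesi}
H.\ Kraft and C.\ Procesi, \emph{Graded morphisms of $G$-modules}, Ann.\ Inst.\
Fourier \textbf{37} (1987), no.~4, 161--166.

\bibitem[LMB00]{laumon}
G.\ Laumon and L.\ Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Laz80]{lazarsfeld}
R.\ Lazarsfeld, \emph{A Barth-type theorem for branched coverings of projective
space}, Math.\ Ann.\ \textbf{249} (1980), 153--162.

\bibitem[Lit16]{litt}
D.\ Litt, \emph{Non-abelian Lefschetz hyperplane theorems}, arXiv:1601.07914.

\bibitem[MB85]{moret-bailly}
L.\ Moret-Bailly, \emph{Un th\'eor\`eme de puret\'e pour les familles de
courbes lisses}, C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I Math.\ \textbf{300}
(1985), 489--492.

\bibitem[Per10]{perepechko}
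A.\ Perepechko, \emph{On solvability of the automorphism group of a
finite-dimensional algebra}, arXiv:1012.0237.

\bibitem[Pop86]{popescu}
D.\ Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya
Math.\ J.\ \textbf{104} (1986), 85--115.

\bibitem[Ryd11]{rydh}
D.\ Rydh, \emph{Representability of Hilbert schemes and Hilbert stacks of
points}, Comm.\ Algebra \textbf{39} (2011), 2632--2646.

\bibitem[Sch10]{schulze}
M.\ Schulze, \emph{A solvability criterion for the Lie algebra of derivations
of a fat point}, J.\ Algebra \textbf{323} (2010), 2916--2921.

\bibitem[SGA1]{sga1}
A.\ Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture
Notes in Math.\ \textbf{224}, Springer, 1971.

\bibitem[SGA2]{sga2}
A.\ Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et
th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[SP]{stacks}
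The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
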